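# Compact mixed-integer formulations need linearly many integer variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that polynomial-size mixed-integer linear formulations of the matching and cut polytopes of $K_n$ need $\Theta(n)$ integer variables. The same holds for worst-case stable set polytopes on $n$ vertices and knapsack polytopes on $n$ items. This closes the gaps left by Cevallos, Weltge and Zenklusen and by Schade, Sinha and Weltge. For the cut, stable set, knapsack and traveling salesman polytopes, the bound $\Omega(n)$ holds even for mixed-integer semidefinite formulations of size $2^{cn}$. The main tool is that any formulation with $k$ unbounded integer variables has a single fiber that approximately contains a $2^{-O(k)}$ fraction of the solutions.

## 1. Introduction

Let $Q=\{u\in\mathcal A: M(u)\succeq0\}$, where $\mathcal A$ is a finite-dimensional real affine space and $M$ is an affine map to symmetric $m\times m$ matrices. Let $\sigma:\mathcal A\to\mathbb R^k$ and $\pi:\mathcal A\to\mathbb R^d$ be affine. We call $(Q,\sigma,\pi)$ a *formulation of size $m$ with $k$ integer variables*. Its feasible set is
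$$X=\pi\bigl(Q\cap\sigma^{-1}(\mathbb Z^k)\bigr),$$
and it is a formulation *of* a polytope $P$ if $\operatorname{conv}X=P$. It is *linear* if $M$ is diagonal, so that $Q$ is given by $m$ linear inequalities. The linear case is the model of [3, 4].

Every vertex of $P$ lies in $X$. Faces and affine images of $P$ inherit formulations with the same $m$ and $k$.

### Previous results

How large must $k$ be when $m$ is polynomial?

- Hildebrand, Weismantel and Zenklusen [2] proved $k=\Omega(\sqrt{n/\log n})$ for the matching and traveling salesman (TSP) polytopes.
- Cevallos, Weltge and Zenklusen [3] proved $k=\Omega(n/\log n)$ for matching, cut and TSP, for all $m\le2^{cn}$.
- Schade, Sinha and Weltge [4] proved $k=\Omega(n/\log^2n)$ for stable set and knapsack, for $m<2^{cn/\log n}$.

All three concern linear formulations. The last two use a reduction from [3] that removes the integer variables at relative error $\varepsilon$ and multiplies the size by $(1+k/\varepsilon)^{O(k)}$. Each of these polytopes has a linear extended formulation of size $2^{O(n)}$. So no lower bound for continuous formulations, including the recent exponential ones [13], can take that reduction beyond $n/\log n$.

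### New results

**Theorem 1.** There is $c>0$ such that, for large $n$, every linear formulation of the matching polytope of $K_n$ of size $m\le2^{cn}$ has
$$k\ \ge\ \frac{cn}{\log(2+\log m/\log n)}.$$
In particular, $k=\Omega(n)$ when $m$ is polynomial in $n$.

**Theorem 2.** There is $c>0$ such that, for large $n$, every formulation, linear or semidefinite, of each of the following polytopes satisfies $k+\log m\ge cn$:

- the cut polytope of $K_n$;
- the TSP polytope of $K_n$;
- the stable set polytope of a suitable $n$-vertex graph;
- a suitable knapsack polytope with $n$ items.

For polynomial-size linear formulations, the bounds on $k$ are now as follows.

| Polytope | Previous lower bound | This paper | Upper bound [3] |
|---|---|---|---|
| Matching | $\Omega(n/\log n)$ | $\Omega(n)$ | $O(n)$ |
| Cut | $\Omega(n/\log n)$ | $\Omega(n)$ | $O(n)$ |
| Stable set, knapsack | $\Omega(n/\log^2n)$ | $\Omega(n)$ | $n$ |
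| TSP | $\Omega(n/\log n)$ | $\Omega(n)$ | $O(n\log n)$ |

The first three rows are tight. We do not close the remaining gap for TSP, or for matching at superpolynomial size.

### Method

We work with fibers, as do van der Hulst and Walter [1]. They show that integrality of some variables implies integrality of others exactly when every fiber, obtained by fixing the former to integers, lies in the target hull [1, Theorem 2.2]. They use this to discard integrality constraints.

Here a similar containment holds by definition. For $z\in\mathbb Z^k$, the projected fiber
$$R_z=\pi\bigl(Q\cap\sigma^{-1}(z)\bigr)$$
lies in $P$ and has a formulation of size $m$ with no integer variables. If the integer variables are binary, some fiber contains a $2^{-k}$ fraction of the vertices. With general integer variables, each vertex may have its own fiber. The following theorem replaces the pigeonhole principle.

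**Theorem 3.** Let $\mu$ be a finitely supported probability measure on $\mathbb Z^k$, let $K=\operatorname{conv}(\operatorname{supp}\mu)$, and let $q\ge2$ be an integer. There is $z\in\mathbb Z^k$ with
$$\mu\Bigl\{x:\ z\in\bigl(1-\tfrac1q\bigr)x+\tfrac1qK\Bigr\}\ \ge\ (8q^2)^{-k}.$$

## 2. Every formulation has a large fiber

The first lemma is a form of the integer centerpoint theorem [7]. It uses Doignon's theorem [6]: if every $2^k$ or fewer members of a finite family of convex sets in $\mathbb R^k$ share a lattice point, then all members do.

**Lemma 4.** Let $\mu$ be a finitely supported probability measure on a translate $\Lambda$ of a full-rank lattice in $\mathbb R^k$. There is a probability measure $\nu\le2^k\mu$ whose mean lies in $\Lambda$.

*Proof.* Consider the sets $\operatorname{conv}A$ with $A\subseteq\operatorname{supp}\mu$ and $\mu(A)>1-2^{-k}$. Any $2^k$ of them share a support point, so all of them contain some $y\in\Lambda$.

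Every closed halfspace $H\ni y$ has $\mu(H)\ge2^{-k}$. Otherwise $A=\operatorname{supp}\mu\setminus H$ would give a set of the family that misses $y$.

The means of the probability measures $\nu\le2^k\mu$ form a compact convex set $Z$. If $y\notin Z$, some closed halfspace $H\ni y$ misses $Z$. But $\mu(\cdot\mid H)\le2^k\mu$, and its mean lies in $H$. Hence $y\in Z$. ∎

The next lemma is a Milman–Pajor type inequality [8] for discrete measures. Entropy was used in this context in [9].

**Lemma 5.** Let $\nu$ be a finitely supported probability measure on $\mathbb R^k$ with mean $y$. Put $K=\operatorname{conv}(\operatorname{supp}\nu)$ and $D=(K-y)\cap(y-K)$. For every $\delta>0$ there is $w$ with
$$\nu(w+\delta D)\ge\Bigl(\frac{\delta}{2+2\delta}\Bigr)^k.$$

*Proof.* Translate so that $y=0$ and work in the span of $K$, of dimension $d\le k$. The case $d=0$ is trivial. Otherwise $0$ is interior to $K$, so $\operatorname{vol}D>0$.

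Let $\mathcal Y$ be the class of random vectors in $K$ with mean zero and bounded density. Write $h$ for differential entropy and put $h^*=\sup_{Y\in\mathcal Y}h(Y)$. This is finite, since $h(Y)\le\ln\operatorname{vol}K$.

Let $Y,Y'$ be independent copies of a member of $\mathcal Y$. Put $S=(Y+Y')/2$ and $T=(Y-Y')/2$. Then $S\in\mathcal Y$. Given $S=s$, the vector $T$ lies in $D(s)=\{t:s\pm t\in K\}$.

The set $\{(s,t):s\pm t\in K\}$ is convex, so $\ln\operatorname{vol}D(s)$ is concave in $s$ by the Brunn–Minkowski inequality. Jensen's inequality gives $h(T\mid S)\le\ln\operatorname{vol}D(0)=\ln\operatorname{vol}D$. Therefore
$$2h(Y)=d\ln2+h(S)+h(T\mid S)\le h^*+\ln(2^d\operatorname{vol}D).$$
Taking the supremum over $Y$ yields $h^*\le\ln(2^d\operatorname{vol}D)$.

Now let $Z\sim\nu$, and let $U$ be independent and uniform on $D$. Since $(Z+\delta U)/(1+\delta)\in\mathcal Y$,
$$h(Z+\delta U)\le\ln\bigl((2+2\delta)^d\operatorname{vol}D\bigr).$$
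Put $p=\max_w\nu(w+\delta D)$. The density of $Z+\delta U$ is at most $p/(\delta^d\operatorname{vol}D)$, so
$$h(Z+\delta U)\ge\ln\bigl(\delta^d\operatorname{vol}D/p\bigr).$$
Comparing the two bounds gives $p\ge(\delta/(2+2\delta))^d$. ∎

We combine the lemmas with a restriction to a residue class, a device also used in [10].

*Proof of Theorem 3.* Choose a coset $\Lambda$ of $q\mathbb Z^k$ with $\mu(\Lambda)\ge q^{-k}$. Lemma 4, applied to $\mu(\cdot\mid\Lambda)$, gives a probability measure $\nu\le(2q)^k\mu$ on $\Lambda$ with mean $y\in\Lambda$.

Apply Lemma 5 to $\nu$ with $\delta=1/(2q-2)$. The set $C=\operatorname{supp}\nu\cap(w+\delta D)$ has $\nu(C)\ge(4q-2)^{-k}$. Hence $\mu(C)\ge(8q^2)^{-k}$.

Fix $x_0\in C$ and put $z=x_0+(y-x_0)/q$. This point is integral because $x_0,y\in\Lambda$. For each $x\in C$ we have $(q-1)(x_0-x)\in2(q-1)\delta D=D$. Thus
$$p_x:=y+(q-1)(x_0-x)\in K,\qquad z=\bigl(1-\tfrac1q\bigr)x+\tfrac1qp_x.\qquad∎$$

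**Corollary 6.** Let $V$ be a nonempty finite subset of the feasible set of a formulation with $k$ integer variables, and let $q\ge2$ be an integer. Some fiber $R_z$ meets $(1-\frac1q)v+\frac1q\operatorname{conv}V$ for at least $(8q^2)^{-k}|V|$ points $v\in V$.

*Proof.* Choose $u_v\in Q$ with $\pi(u_v)=v$ and $\sigma(u_v)\in\mathbb Z^k$. Apply Theorem 3 to the law of $\sigma(u_v)$ for uniform $v\in V$. For the stated number of points $v$, there is $u'\in\operatorname{conv}\{u_w:w\in V\}$ with
$$\sigma\bigl((1-\tfrac1q)u_v+\tfrac1qu'\bigr)=z.$$
This convex combination lies in $Q$. Apply $\pi$ to it. ∎

## 3. Matching

Write $P_n$ for the matching polytope of $K_n$, and $\chi^M$ for the incidence vector of a matching $M$. Write $\operatorname{xc}$ for the least size of a linear formulation with $k=0$. We use Edmonds' description of $P_n$ by nonnegativity, degree and odd-set inequalities, and the following result.

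**Sinha's theorem [5].** There is $\alpha\in(0,1)$ such that, for $2/N\le\eta\le1$, every polytope $K$ with $P_N\subseteq K\subseteq(1+\eta)P_N$ has $\operatorname{xc}(K)\ge\binom N{\alpha/\eta}$.

For constant $\eta$ this bound is polynomial, whereas our fiber captures only an exponentially small fraction of the matchings. We bridge the difference by finding a copy of a smaller matching problem inside any such family.

Let $h=\lfloor n/100\rfloor$, and let $N$ be the largest even integer at most $n^{1/10}$. A *frame* consists of $N^2$ distinct vertices of $K_n$, labeled $u_i$ for $i\in[N]$ and $v_{ij}$ for $i\ne j$. It represents the edge $ij$ of $K_N$ by the path $u_iv_{ij}v_{ji}u_j$.

For a perfect matching $M$ of $K_N$, let $\widehat M$ contain the two end edges of this path when $ij\in M$, and its middle edge otherwise. Then $\widehat M$ has $\ell=N^2/2$ edges.

**Lemma 7.** Let $n$ be large, and let $\mathcal F$ consist of at least a $2^{-h/100}$ fraction of the $h$-edge matchings of $K_n$. There is a frame such that, for at least half of the perfect matchings $M$ of $K_N$, some member of $\mathcal F$ contains $\widehat M$.

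*Proof.* **Cleaning.** Put $\theta=|\mathcal F|\,n^{-2\sqrt n}$. While some set of at most $\sqrt n$ edges lies in at least one but fewer than $\theta$ remaining members, delete those members. There are at most $n^{2\sqrt n}$ such sets, and each is used at most once. So a nonempty family $\mathcal F'$ remains.

Call an edge set $A$ *extendable* if it lies in a member of $\mathcal F'$. Let $G_A$ be the union of the members of $\mathcal F'$ containing $A$. Thus $e\in G_A$ if and only if $A\cup\{e\}$ is extendable.

**Stabilizing.** Put $\Delta=n^{1.7}$ and start with $A=\emptyset$. While there is $B$ with $|B|\le\ell$, $A\cup B$ extendable and $|G_A\setminus G_{A\cup B}|>\Delta$, replace $A$ by $A\cup B$.

Each step removes more than $\Delta$ edges from $G_A$. There are therefore at most $n^{0.3}$ steps, and at the end $|A|\le\sqrt n$. Writing $G=G_A$, we have
$$|G\setminus G_{A\cup B}|\le\Delta\quad\text{whenever }|B|\le\ell\text{ and }A\cup B\text{ is extendable.}\tag{1}$$

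**The graph $G$ is dense.** It contains at least $\theta$ matchings with $h$ edges, so $|G|^h/h!\ge\theta$. The graph $K_n$ has at least $((n-2h)^2/2)^h/h!$ such matchings. For large $n$ it follows that
$$|G|\ge\tfrac12(0.98n)^2\,2^{-1/100}\,n^{-2\sqrt n/h}\ge0.45n^2.$$
So at most $0.1n^2$ ordered pairs of vertices, including equal pairs, are non-edges of $G$.

Call a vertex *good* if its degree in $G$ is at least $3n/4$. At least $n/2$ vertices are good. For good $u,u'$, call $(v,v')$ a *connector* if $uv,vv',v'u'\in G$. There are at least $(1-\frac14-\frac14-0.1)n^2=0.4n^2$ connectors.

**A random frame.** Choose $u_1,\dots,u_N$ independently and uniformly among the good vertices. Given these, choose for each $i<j$ an independent uniform connector $(v_{ij},v_{ji})$ for $(u_i,u_j)$. Any two labels receive the same vertex with probability at most $2.5/n$. Hence we obtain a frame with probability $1-O(N^4/n)=1-o(1)$.

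Fix a perfect matching $M$ of $K_N$. We expose $\widehat M$ in stages. Let $B$ be the set of edges exposed so far, and suppose $A\cup B$ is extendable. We bound the probability that the next stage destroys extendability.

First expose $(u_i,v_{ij},v_{ji},u_j)$ for each $ij\in M$ in turn. These quadruples are independent, and each takes any given value with probability at most $(2/n)^2/(0.4n^2)=10/n^4$. By (1), at most $2\Delta n^2$ values destroy extendability when $u_iv_{ij}$ is added. By (1) applied to $B\cup\{u_iv_{ij}\}$, at most $2\Delta n^2$ further values destroy it when $v_{ji}u_j$ is added. The stage fails with probability at most $40\Delta/n^2$.

All the $u_i$ are now known. Expose the connectors for $ij\notin M$ in turn. By (1), adding $v_{ij}v_{ji}$ fails with probability at most $2\Delta/(0.4n^2)$.

The total failure probability is $O(N^2\Delta/n^2)=o(1)$. So for each $M$, with probability $1-o(1)$, we obtain a frame in which $\widehat M$ is extendable. Averaging over $M$ proves the lemma. ∎

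*Proof of Theorem 1.* Put $\tau=2+\log m/\log n$, so that $n^\tau=n^2m$. If $\tau>n^{1/30}$, the claim follows from the bound $k=\Omega(n/\log n)$ for $m\le2^{cn}$ in [3, Theorem 1]. Assume $\tau\le n^{1/30}$, and set
$$s=\lceil30\tau\rceil,\qquad\eta=\alpha/s,\qquad q=\lceil3/\eta^2\rceil.$$
For large $n$ we have $s\le\sqrt N$ and $2/N\le\eta\le1$. Since $\log q=O(\log\tau)$, it suffices to prove $(8q^2)^k>2^{h/100}$. Suppose this fails.

Apply Corollary 6 to the $h$-edge matchings, and then apply Lemma 7. We obtain a fiber $R\subseteq P_n$ and a frame with the following property. For at least half of the perfect matchings $M$ of $K_N$, some $x\in R$ satisfies
$$x\ge(1-1/q)\chi^{\widehat M}.\tag{2}$$

Define an affine map $\varphi$ by
$$\varphi(x)_{ij}=x(u_iv_{ij})+x(v_{ij}v_{ji})+x(v_{ji}u_j)-1.$$
Let $R'$ be the set of $w\in\mathbb R^{E(K_N)}$ such that
$$w\ge0,\qquad\sum_{j\ne i}w_{ij}\le1\ \ (i\in[N]),\qquad w\le\varphi(x)+\tfrac2q\mathbf1\ \text{ for some }x\in R.$$
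This is a polytope with $\operatorname{xc}(R')\le m+N^2$. By (2), it contains at least half of the perfect matchings of $K_N$.

We claim that $R'\subseteq(1+\eta)P_N$. Let $U\subseteq[N]$ have size $2t+1$ with $t\ge1$. If $x$ is a vertex of $P_n$, each $\varphi(x)_{ij}$ is an integer at most $1$, and the edges with value $1$ form a matching. Hence $\sum_{ij\subseteq U}\varphi(x)_{ij}\le t$ on all of $P_n$. For $w\in R'$ this gives
$$\sum_{ij\subseteq U}w_{ij}\le t+\tfrac2q\,t(2t+1)\le t\bigl(1+\tfrac{6t}q\bigr).$$
The degree inequalities bound the same sum by $t(1+\frac1{2t})$. Since $\min\{6t/q,\,1/(2t)\}\le\sqrt{3/q}\le\eta$, Edmonds' description proves the claim.

Take $N^2$ images of $R'$ under independent uniform permutations of $[N]$. A given perfect matching is missed by all of them with probability at most $2^{-N^2}$. So some choice of images covers every perfect matching.

Let $K$ be the convex hull of these images. Each image is down-closed in the nonnegative orthant, and every matching of $K_N$ extends to a perfect one. Therefore $P_N\subseteq K\subseteq(1+\eta)P_N$. Balas' formulation for a union of polytopes gives
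$$\operatorname{xc}(K)\le N^2(m+N^2+1)\le n^\tau.$$
Sinha's theorem gives $\operatorname{xc}(K)\ge\binom Ns\ge N^{s/2}\ge n^{s/22}>n^\tau$, a contradiction. ∎

## 4. Cut, TSP, stable set and knapsack

### 4.1 Removing the integer variables

The *psd rank* of a nonnegative matrix $S$ is the least $r$ such that $S(a,b)=\operatorname{tr}(A_aB_b)$ for positive semidefinite (psd) $r\times r$ matrices $A_a,B_b$. It is subadditive under sums and under concatenation of columns. It does not increase when the columns are replaced by nonnegative combinations of columns.

We use the standard factorization theorem (see [14]). If affine functions $g_a$ are nonnegative on a fiber $R_z$ and $x_b\in R_z$, then the matrix $(g_a(x_b))$ has psd rank at most $m+1$. This follows from semidefinite duality after restricting to the minimal face of the psd cone.

**Proposition 8.** Let $X$ be the feasible set of a formulation of size $m$ with $k$ integer variables. Let $V\subseteq X$ be finite and nonempty, and let the $g_a$ be affine functions with $0\le g_a\le1$ on $X$. For every integer $q\ge3$,
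$$\operatorname{rank}_{\rm psd}\Bigl(g_a(v)+\tfrac1{q-2}\Bigr)_{a,\,v\in V}\ \le\ 2(m+1)\bigl(1+(8q^2)^k\ln|V|\bigr).$$

*Proof.* Put $P=\operatorname{conv}V$. Apply Corollary 6 repeatedly to the points not yet captured. After $J\le1+(8q^2)^k\ln|V|$ steps, every $v\in V$ has a point $x_v\in(1-\frac1q)v+\frac1qP$ in one of $J$ fibers. Both $(g_a(x_v))$ and $(1-g_a(x_v))$ then have psd rank at most $J(m+1)$.

Put $P'=\operatorname{conv}\{x_v:v\in V\}$ and $\lambda=1/(q-2)$. Consider a linear function whose range on $P$ has length $\omega$. Its maximum on $P'$ is at most $\omega/q$ below its maximum on $P$. Its range on $P'$ has length at least $(1-2/q)\omega$. Since $\lambda(1-2/q)=1/q$, comparing support functions gives
$$P\subseteq(1+\lambda)P'-\lambda P'.$$
Write $v=(1+\lambda)x'_v-\lambda x''_v$ with $x'_v,x''_v\in P'$. Then
$$g_a(v)+\lambda=(1+\lambda)\,g_a(x'_v)+\lambda\bigl(1-g_a(x''_v)\bigr).$$
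Each summand has psd rank at most $J(m+1)$. ∎

### 4.2 A hard matrix

This subsection concerns continuous formulations only, and we claim no novelty for it. The lifting framework is due to Lee, Raghavendra and Steurer [12], and exponential semidefinite bounds for constraint satisfaction are the subject of [13]. We recall the idea of smoothing by matrix square roots from a 2026 OpenAI manuscript on the psd rank of matching, although we have not verified that attribution. We give a full proof of the form we need.

Write $\chi_S(y)=\prod_{i\in S}y_i$, and let $\|\cdot\|$ be the Frobenius norm.

**Theorem of Grigoriev and Schoenebeck [11].** There is $\gamma>0$ such that, for all large $N$, there is a system of $O(N)$ equations $y_iy_jy_l=\pm1$, each on three distinct variables, with the following properties. The fraction $\operatorname{val}(y)$ of satisfied equations is at most $2/3$ for every $y\in\{\pm1\}^N$. There is also a linear functional $\tilde{\mathbb E}$ on functions of $y$ such that:

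- $\tilde{\mathbb E}\,1=\tilde{\mathbb E}\operatorname{val}=1$;
- $|\tilde{\mathbb E}\chi_S|\le1$ for all $S$;
- $\tilde{\mathbb E}\,p^2\ge0$ whenever $\deg p\le\gamma N$.

Here $\tilde{\mathbb E}$ is extended by zero to monomials of degree above $2\gamma N$.

Fix an integer $L\ge2^{6/\gamma}$ and put $D=L^2$. For $a\in[D]^N$ and $b\in\{\pm1\}^{N\times D}$, write $b[a]=(b_{1,a_1},\dots,b_{N,a_N})$. All expectations $\mathbb E$ below are uniform.

**Lemma 9.** Let $B_b$ be psd $r\times r$ matrices with $\|B_b\|\le1$. There are psd block matrices $G_a=(G_a[S,T])_{S,T\subseteq[N]}$ with $\mathbb E_a\|G_a\|^2\le4^N$ such that, for all $a$ and $y$,
$$\mathbb E\bigl[B_b\mid b[a]=y\bigr]=\sum_{S,T}L^{-(|S|+|T|)/2}\chi_S(y)\chi_T(y)\,G_a[S,T].$$

*Proof.* We first treat one row of $b$. Let $H(\beta)$, for $\beta\in\{\pm1\}^D$, be psd matrices of any common size. Fix $i\in[D]$ and put $H_\pm=\mathbb E[H\mid\beta_i=\pm1]$. Define symmetric $U,W$ by $H_\pm^{1/2}=U\pm W$. Put
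$$H'_i=\begin{pmatrix}U\\ \sqrt L\,W\end{pmatrix}\begin{pmatrix}U&\sqrt L\,W\end{pmatrix},\qquad J_t=\begin{pmatrix}I\\ tL^{-1/2}I\end{pmatrix}\quad(t=\pm1).$$
Then $H'_i$ is psd and $J_t^{\mathsf T}H'_iJ_t=H_t$. Moreover,
$$U^2+W^2=\mathbb EH,\qquad UW+WU=\mathbb E[\beta_iH]=:\widehat H_i.$$

Work in an orthonormal eigenbasis of $W$, with eigenvalues $\lambda_j$. Since $U\pm W\succeq0$, we have $U_{jj}\ge|\lambda_j|$. Thus $|(\widehat H_i)_{jj}|\ge2\lambda_j^2$, and so $\|W^2\|\le\|\widehat H_i\|/2$. It follows that
$$\|H'_i\|=\|U^2+LW^2\|\le\|\mathbb EH\|+\tfrac L2\|\widehat H_i\|.$$
Bessel's inequality gives $\|\mathbb EH\|^2+\sum_i\|\widehat H_i\|^2\le\mathbb E\|H\|^2$. Since $D=L^2$, we obtain
$$\mathbb E_i\|H'_i\|^2\le4\,\mathbb E\|H\|^2.\tag{3}$$

Now start with $G^0=B_b$. Obtain $G^j$ from $G^{j-1}$ by applying this step to row $j$ of $b$, with $i=a_j$ and all other arguments fixed. Then $G^j$ depends only on $a_1,\dots,a_j$ and on rows $j+1,\dots,N$ of $b$. By induction and linearity,
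$$J_{y_1}^{\mathsf T}\cdots J_{y_j}^{\mathsf T}\,G^j\,J_{y_j}\cdots J_{y_1}$$
is the average of $B_b$ over the first $j$ rows, conditioned on $b_{l,a_l}=y_l$ for $l\le j$. Here each $J$ has the appropriate size.

Take $G_a=G^N$. Expanding the product gives the identity, and (3) gives the norm bound. ∎

**Proposition 10.** Let $f=5/6-\operatorname{val}$. The matrix $(f(b[a]))_{a,b}$ has psd rank at least $2^N/36$.

*Proof.* Suppose $f(b[a])=\operatorname{tr}(A_aB_b)$ with psd factors of size $r$. Restrict to the range of $\mathbb E_aA_a$ and change basis so that $\mathbb E_aA_a=I$. Then $\mathbb E_a\operatorname{tr}A_a\le r$, and
$$\|B_b\|\le\operatorname{tr}B_b=\mathbb E_af(b[a])\le1.$$
Apply Lemma 9. By Markov's inequality, some $a$ satisfies both $\|A_a\|\le3r$ and $\|G_a\|\le2^{N+1}$. For this $a$,
$$f=\sum_{S,T}\Gamma_{S,T}\,\chi_S\chi_T,\qquad\Gamma_{S,T}=L^{-(|S|+|T|)/2}\operatorname{tr}\bigl(A_aG_a[S,T]\bigr).$$

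The matrix $\Gamma$ is psd. Hence the terms with $|S|,|T|\le\gamma N$ form a sum of squares on which $\tilde{\mathbb E}$ is nonnegative. By Cauchy–Schwarz, the absolute values of the remaining coefficients sum to at most
$$L^{-\gamma N/2}\,\|A_a\|\,2^N\|G_a\|\le6r\,2^{-N}.$$
Since $\tilde{\mathbb E}f=-1/6$, we get $6r\,2^{-N}\ge1/6$. ∎

### 4.3 Proof of Theorem 2

Call the elements $p\in[N]\times[D]$ *positions*. Let $\mathcal T$ be the set of triples of positions whose first coordinates are the three variables of some equation. Since $D$ is constant, $|\mathcal T|=O(N)$.

Introduce variables $x_{p,+},x_{p,-}$ for each position $p$, and $x_{t,\rho}$ for each $t\in\mathcal T$ and $\rho\in\{\pm1\}^t$. Consider the system
$$x_{p,+}+x_{p,-}=1,\qquad\sum_\rho x_{t,\rho}=1,\qquad x_{p,-}+\sum_{\rho:\,\rho_p=+1}x_{t,\rho}=1\quad(p\in t).\tag{4}$$
It has $O(N)$ variables and equations, and each equation involves at most eight variables. Its $0/1$ solutions correspond bijectively to the arrays $b$, with $x_{t,\rho}=1$ exactly when $b|_t=\rho$. Let $\Pi_N$ be their convex hull.

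For each $a$, the quantity $2/3-\operatorname{val}(b[a])$ is an affine function $g_a$ of $x$, with values in $[0,1]$ on $\Pi_N$. Apply Proposition 8 with $q=8$, and then Proposition 10. Every formulation of $\Pi_N$ satisfies
$$2^N/36\le2(m+1)(1+2^{9k}DN).$$
Hence
$$9k+\log_2m\ge N-O(\log N).\tag{5}$$

It remains to express $\Pi_N$ as an affine image of a face of each target polytope, for every $n\ge CN$, where $C$ is a constant. Then (5) with $N=\lfloor n/C\rfloor$ proves the theorem. The reductions are standard, and we give them to confirm that their size is linear.

**Stable set.** Take one vertex per variable, and join two variables if they occur in a common equation. Each equation of (4) is a valid clique inequality set to equality. So $\Pi_N$ is a face of the stable set polytope. Pad with isolated vertices.

**Knapsack.** Multiply the $i$-th equation by $9^i$ and add the results to get $w\cdot x=\beta$. On $0/1$ vectors, each left side in (4) lies in $\{0,\dots,8\}$. So this single equation has the same $0/1$ solutions as (4), and $\Pi_N$ is a face of the knapsack polytope for $w\cdot x\le\beta$. Pad with items heavier than $\beta$.

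**Cut.** Take a root $0$, one vertex per variable, and any number of padding vertices. For a cut vector $\xi$, put $x_u=\xi_{0u}$. Then $x_u^2=x_u$ and $x_ux_v=(\xi_{0u}+\xi_{0v}-\xi_{uv})/2$. The sum of the squared residuals of (4) is therefore an affine function of $\xi$ that is nonnegative on all cuts. The face on which it vanishes projects onto $\Pi_N$.

**TSP.** Write (4) as a CNF formula of total length $O(N)$, and build a digraph as follows.

- For a variable with $d$ occurrences, create a path $v_1,\dots,v_{3d+3}$ with arcs in both directions.
- Order these paths cyclically. Between consecutive paths, put a new vertex with arcs from both ends of the first path and to both ends of the second.
- Create a vertex for each clause. If the $j$-th occurrence of a variable is in clause $c$, add $v_{3j}\to c\to v_{3j+1}$ when it is positive, and the reversed arcs when it is negative.

Suppose a Hamiltonian cycle uses $v_{3j}\to c$ but not $c\to v_{3j+1}$. It must then use $v_{3j+2}\to v_{3j+1}\to v_{3j}$. This leaves $v_{3j-1}$ with only one available neighbor, which is impossible. Negative occurrences are symmetric.

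Thus every Hamiltonian cycle traverses each path in one direction, with detours through the clause vertices. Read the forward direction as "true". The assignments that arise are exactly the satisfying ones, and each variable equals the indicator of its arc $v_1\to v_2$.

Replace each vertex by an undirected path in–middle–out, and each arc by an edge from an out-vertex to an in-vertex. This gives an undirected graph on $O(N)$ vertices whose Hamiltonian cycles correspond to the directed ones. Pad by subdividing an in–middle edge. The face of the TSP polytope on which all non-edges vanish projects onto $\Pi_N$. ∎

## References

1. R. van der Hulst, M. Walter. Implied integrality in mixed-integer optimization. arXiv, April 2025.
2. R. Hildebrand, R. Weismantel, R. Zenklusen. Extension complexity lower bounds for mixed-integer extended formulations. SODA 2017.
3. A. Cevallos, S. Weltge, R. Zenklusen. Lifting linear extension complexity bounds to the mixed-integer setting. SODA 2018; arXiv:1712.02176.
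4. J. Schade, M. Sinha, S. Weltge. Lower bounds on the complexity of mixed-integer programs for stable set and knapsack. arXiv:2308.16711.
5. M. Sinha. Lower bounds for approximating the matching polytope. SODA 2018; arXiv:1711.10145.
6. J.-P. Doignon. Convexity in cristallographical lattices. J. Geometry, 1973.
7. A. Basu, T. Oertel. Centerpoints: a link between optimization and convex geometry. SIAM J. Optim., 2017.
8. V. Milman, A. Pajor. Entropy and asymptotic geometry of non-symmetric convex bodies. Adv. Math., 2000.
9. H. Huang, B. Slomka, T. Tkocz, B.-H. Vritsiou. Improved bounds for Hadwiger's covering problem via thin-shell estimates. J. Eur. Math. Soc., 2022.
10. M. Lubin, J. P. Vielma, I. Zadik. Mixed-integer convex representability. Math. Oper. Res., 2022. Also D. Dadush, F. Eisenbrand, T. Rothvoss. From approximate to exact integer programming. IPCO 2023.
11. D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. Theoret. Comput. Sci., 2001. Also G. Schoenebeck. Linear level Lasserre lower bounds for certain k-CSPs. FOCS 2008.
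12. J. R. Lee, P. Raghavendra, D. Steurer. Lower bounds on the size of semidefinite programming relaxations. STOC 2015.
13. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.
14. J. Gouveia, P. Parrilo, R. Thomas. Lifts of convex sets and cone factorizations. Math. Oper. Res., 2013.
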